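\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Maskable sets of quantum states and matrix equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of pure quantum states is \emph{maskable} if it can be encoded isometrically into two finite-dimensional systems so that neither system alone reveals which state was encoded. Modi, Pati, Sen(De) and Sen (\emph{Phys.\ Rev.\ Lett.}, 2018) proved that the set of all states is not maskable, and raised the problem of describing the sets that are. The answer is known for qubits. We show that it has no effective counterpart in general: maskability is undecidable, even for a fixed number of states with rational amplitudes in a fixed dimension.

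We also find the dimension at which a description by polynomial inequalities stops being possible. Every maskable set of qutrit states can be masked in $\C^{14}\otimes\C^{14}$, so maskable tuples of qutrit states form a semialgebraic set. In dimension four there is no bound on the size of the masker, and the set is not semialgebraic.

Finally, we prove that approximate maskability is undecidable, and that long sequences of states from any maskable set in $\C^d$ can be masked with $2\log_2 d+o(1)$ qubits per state for each party.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A classical secret can be split between two parties so that neither of them learns anything about it. Masking is the corresponding task for quantum states, under the requirement that nothing be discarded. Throughout, a \emph{state} is a unit vector.

\begin{definition}[Maskable sets]\label{def:mask}
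Let $\Psi\subseteq\C^d$ be a non-empty set of states, and let $\langle\Psi\rangle$ be its span. A \emph{masker} for $\Psi$ of \emph{local dimension} $D$ is a linear isometry $V:\langle\Psi\rangle\to\C^D\otimes\C^D$ such that each of the two reduced density matrices of $V\psi$ is the same for all $\psi\in\Psi$. We call $\Psi$ \emph{maskable} if it has a masker of some finite local dimension.
\end{definition}

A masker extends to an isometry on $\C^d$, after enlarging $D$ if $D^2<d$. As in \cite{Zhu21}, the dimensions of the two output systems are not prescribed.

Modi, Pati, Sen(De) and Sen \cite{MPSS18} proved that the set of all states in $\C^d$ is not maskable when $d\geq2$. They asked which sets are maskable, and conjectured that each one lies in a ``disk'' of states that differ only in the phases of their coordinates. Liang, Li and Fei \cite{LLF19} settled the qubit case, where the maximal maskable sets are circles on the Bloch sphere. In higher dimensions the conjecture fails \cite{DH20}, and Zhu \cite{Zhu21} showed that the set of all real states is maskable. This left open the problem of finding a correct description beyond qubits.

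Our main result is that no description can be turned into an algorithm.

\begin{theorem}\label{thm:main}
There are constants $d_0$ and $k_0$ for which the following problem is undecidable, and in fact complete for the recursively enumerable sets. Given $k_0$ states in $\C^{d_0}$ with coordinates in $\Q(i)$, decide whether they form a maskable set.
\end{theorem}

For a prescribed local dimension, the existence of a masker is decidable by Tarski's theorem. So Theorem~\ref{thm:main} implies that the least local dimension of a masker is not bounded by any computable function of the bit length of the input, even though $d_0$ and $k_0$ are fixed.

The proof views a masker as a linear space of matrices in which certain prescribed elements are unitary (Lemma~\ref{lem:model}). Linear dependencies among unitaries can express non-linear matrix equations, and these can express Diophantine equations. There is one obstacle. A set of states prescribes the inner product of \emph{every} pair of the unitaries, and these inner products would normally depend on the unknown solution. We remove this dependence by hiding the solution behind random signs.

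\subsection{Main results}

We now state the remaining results, starting with small dimensions.

\subsubsection{Small dimensions and semialgebraic descriptions}

Qutrits admit a finite description.

\begin{theorem}\label{thm:three}
Let $\Psi$ be a set of states with $\dim\langle\Psi\rangle\leq3$. Then $\Psi$ is maskable if and only if there are linear maps $T_1,\dots,T_7:\langle\Psi\rangle\to\M_2(\C)$, each sending every state of $\Psi$ to a unitary, and a probability vector $(p_1,\dots,p_7)$, such that
\[
\langle\phi,\phi'\rangle=\sum_{b=1}^7\frac{p_b}{2}\Tr\big((T_b\phi)^*\,T_b\phi'\big)
\qquad\text{for all }\phi,\phi'\in\langle\Psi\rangle.
\]
In this case $\Psi$ has a masker of local dimension $14$.
\end{theorem}

The picture changes one dimension higher. Let $e\in\R^4$ be a unit vector, and let $s_1,\dots,s_4$ be unit vectors forming a regular tetrahedron in $e^\perp$. For $c\in[0,1]$, set
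\[
r_j=c\,e+\sqrt{1-c^2}\,s_j,\qquad
\Psi_c=\{e\}\cup\Big\{r_j,\ \tfrac15(3e+4i\,r_j)\ \Big|\ 1\leq j\leq4\Big\}\subseteq\C^4.
\]

\begin{theorem}\label{thm:four}
The set $\Psi_c$ is maskable if and only if $c=0$ or $c=1/m$ for a positive integer $m$. Every masker for $\Psi_{1/m}$ has local dimension at least $m/2$.
\end{theorem}

The set $\{0\}\cup\{1/m\mid m\geq1\}$ is not semialgebraic. By the Tarski--Seidenberg theorem, the two results therefore give a dichotomy: the maskable $k$-tuples in $\C^d$ form a semialgebraic set for every $k$ if and only if $d\leq3$. Both are proved in Section~\ref{sec:small}.

\subsubsection{Matrix equations and undecidability}

Write $x\circ y=(xy+yx)/2$. A \emph{Jordan system} is a finite list of equations $p=0$, where each expression $p$ is built from the unknowns and the identity using sums, rational scalar multiples and $\circ$. A \emph{solution} in a unital C*-algebra assigns a Hermitian element of norm at most $1$ to each unknown so that all equations hold. Theorem~\ref{thm:main} comes from the following universality statement.

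\begin{theorem}[Simplified version of Theorem~\ref{thm:universal}]
From a Jordan system one can compute a finite set of states with coordinates in $\Q(i)$ that is maskable if and only if the system has a solution in matrices. The number of states and their dimension do not depend on the values of the rational coefficients.
\end{theorem}

The construction also applies to approximate masking, which was studied in \cite{LM20}. Call a finite set $\Psi$ \emph{approximately maskable} if for every $\varepsilon>0$ there is an isometry $V:\langle\Psi\rangle\to\C^D\otimes\C^D$, for some $D$, such that on each side the reduced density matrices of the vectors $V\psi$ are pairwise within $\varepsilon$ in trace norm.

\begin{theorem}\label{thm:approx}
No algorithm, given a finite set of states with coordinates in $\Q(i)$, distinguishes the maskable sets from those that are not even approximately maskable.
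\end{theorem}

Here the dimension is part of the input. The proof, in Section~\ref{subsec:approx}, uses $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY20}, which is not needed for Theorem~\ref{thm:main}.

\subsubsection{Tensor powers and the cost per state}

Let $\Psi^{\otimes n}=\{\psi_1\otimes\dots\otimes\psi_n\mid\psi_j\in\Psi\}$. Masking each factor separately uses local dimension $D^n$, where $D$ may be uncomputably large. In Section~\ref{sec:powers} we show that the factor $D$ is needed only once.

\begin{theorem}\label{thm:powers}
For every maskable set $\Psi\subseteq\C^d$ there is a constant $D$ such that, for every $n$, the set $\Psi^{\otimes n}$ has a masker of local dimension at most $D(d^{2n}+1)$.
\end{theorem}

\subsection{Perspective: unitary moments and quantum correlations}

\paragraph{Moments of unitaries.} The relation between masked states and unitaries goes back to \cite{MPSS18}; see also \cite{DGCHY21}. In the form given by Lemma~\ref{lem:model}, it says that the Gram matrices of maskable tuples are the finite-dimensional members of the sets of unitary moments studied by Dykema and Juschenko \cite{DJ11}.

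Musat and R{\o}rdam \cite{MR20}, building on Dykema, Paulsen and Prakash \cite{DPP19}, proved that these finite-dimensional sets are not closed. From them we take the use of sums of projections \cite{KRS02}, and the device that forces a unitary to be Hermitian (Lemma~\ref{lem:states}). Theorem~\ref{thm:four} is their construction with four projections in place of five.

\paragraph{Undecidability.} The closest predecessor of Theorem~\ref{thm:main} that we know of is due to Fu, Miller and Slofstra \cite{FMS21}. They proved that membership in the closed sets of quantum correlations is undecidable for a fixed number of measurements and outcomes, when the probabilities are algebraic numbers. Their proof encodes word problems of groups, in the tradition of \cite{Slo19}. Theorem~\ref{thm:main} concerns exact finite-dimensional realizations and rational inputs, and it rests on Hilbert's tenth problem. Recent undecidability results for nonlocal games and channel capacities include \cite{BMZ26,DM26,Xia26}.

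\paragraph{Hiding a witness.} The idea of making the visible statistics of a witness independent of the witness comes from zero-knowledge proofs. It was used to prove hardness of quantum membership problems by Coudron and Slofstra \cite{CS19} and by Broadbent and Grilo \cite{BG22}. Proposition~\ref{prop:hide} is an elementary instance of it.

\subsection{Discussion and open problems}

We have not tried to make $d_0$ small, and our results do not say whether maskability is decidable in dimensions $4\leq d<d_0$. It would be interesting to know whether undecidability starts at $d=4$. Two further questions are whether Theorem~\ref{thm:approx} holds in a fixed dimension, and whether the rate $2\log_2d$ in Theorem~\ref{thm:powers} can be lowered.

\section{Preliminaries}

\paragraph{Algebras.} All C*-algebras are unital and non-zero, with identity $I$. A \emph{projection} is a Hermitian idempotent, and a \emph{reflection} is a Hermitian unitary. Matrix units are denoted $\E_{i,j}$. A tracial state $\tau$ gives the form $\langle x,y\rangle=\tau(x^*y)$. On $\bigoplus_b\M_{D_b}(\C)$, the tracial states are the convex combinations of the normalized traces of the blocks.

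\paragraph{Sums of projections.} We use the following result of Kruglyak, Rabanovich and Samo\u{\i}lenko.

\begin{theorem}[\cite{KRS02,KRS03}]\label{thm:krs}
\leavevmode
\begin{enumerate}
\item[(1)] There are four projections in some matrix algebra with sum $tI$ if and only if $t=2$ or $t=2\pm2/m$ for a positive integer $m$.
\item[(2)] For every rational $t\in[2,3]$ there are five projections in some matrix algebra with sum $tI$.
\end{enumerate}
\end{theorem}

\paragraph{Models.} A \emph{model} of a set of states $\Psi$ is a C*-algebra $\cA$ with a tracial state $\tau$, together with a linear map $T:\langle\Psi\rangle\to\cA$ that preserves inner products and sends each $\psi\in\Psi$ to a unitary. Multiplying $T$ on the left by a unitary gives another model. So we may assume that any one chosen state is sent to $I$.

\begin{lemma}\label{lem:model}
A masker of local dimension $D$ gives a model in a unital $*$-subalgebra of $\M_{D'}(\C)$ for some $D'\leq D$. A model in $\bigoplus_b\M_{D_b}(\C)$ gives a masker of local dimension $\sum_bD_b$.
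\end{lemma}

\begin{proof}
Identify $V\phi$ with a $D\times D$ matrix $M(\phi)$. Then $V$ is a masker exactly when $M$ is an isometry for the Hilbert--Schmidt inner product and the matrices $\rho=M(\psi)M(\psi)^*$ and $\sigma=M(\psi)^*M(\psi)$ do not depend on $\psi\in\Psi$.

Given a masker, regard each $M(\phi)$ as a map from the support of $\sigma$ to that of $\rho$. Fix $\psi_0\in\Psi$, and identify the two supports using the polar decomposition of $M(\psi_0)$. Now $\rho=\sigma$, and $\sigma$ is invertible. Put $T\phi=M(\phi)\sigma^{-1/2}$. For $\psi\in\Psi$ we have $(T\psi)^*T\psi=I$ and $(T\psi)\sigma(T\psi)^*=\sigma$. Thus $T\psi$ is a unitary in the commutant $\cA$ of $\sigma$. The state $\tau(x)=\Tr(\sigma x)$ is tracial on $\cA$, and $T$ preserves inner products.

Conversely, let $\bigoplus_b\M_{D_b}(\C)$ act on $\bigoplus_b\C^{D_b}$. Write $\tau(x)=\Tr(\sigma x)$ with $\sigma\geq0$ central, and take $M(\phi)=(T\phi)\sigma^{1/2}$.
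\end{proof}

\paragraph{Test families.} Most of our constructions use real vectors. A \emph{test family} is a list $\psi_0,\dots,\psi_h$ of unit vectors in a real inner product space. A \emph{realization} in $\cA$ is a real-linear map $T$ from their span to $\cA$ such that $T\psi_0=I$ and every $T\psi_j$ is a reflection. It is \emph{isometric} if it preserves inner products for some tracial state. To a test family we associate the following set of states in the complexified space:
\begin{equation}\label{eq:states}
\Psi=\{\psi_0\}\cup\Big\{\psi_j,\ \tfrac15(3\psi_0+4i\,\psi_j)\ \Big|\ 1\leq j\leq h\Big\}.
\end{equation}

\begin{lemma}\label{lem:states}
The set \eqref{eq:states} has a model in $\cA$ if and only if the test family has an isometric realization in $\cA$.
\end{lemma}

\begin{proof}
For a unitary $U$ we have $(3I+4iU)^*(3I+4iU)=25I+12i(U-U^*)$, and $3I+4iU$ is normal. So $(3I+4iU)/5$ is unitary if and only if $U$ is a reflection. Hence a model with $T\psi_0=I$ restricts to an isometric realization, and the complexification of an isometric realization is a model.
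\end{proof}

\section{Small dimensions and semialgebraic descriptions}\label{sec:small}

\subsection{Dimension three}

\paragraph{Theorem~\ref{thm:three}, restated.}
\textit{If $\dim\langle\Psi\rangle\leq3$, then $\Psi$ is maskable if and only if it has a model in the direct sum of seven copies of $\M_2(\C)$.}

\begin{proof}
Such a model gives a masker of local dimension $14$ by Lemma~\ref{lem:model}. For the converse, let $(\cA,\tau,T)$ be a finite-dimensional model. Discarding blocks of weight zero, we may assume that $\tau$ is faithful.

We first find a model whose blocks have size at most two. Multiplying states by phases does not affect models, so we regard $\Psi$ as a set of points in a projective plane. One of the following holds: $\Psi$ has at most three points; or some line contains at least three points of $\Psi$ and misses at most one; or $\Psi$ has four points of which no three are collinear. Indeed, if a line contains three points and misses two points $p$ and $q$, then two of those three points lie off the line $pq$, and we are in the last case.

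\medskip\noindent\textbf{At most three points.} An extreme point of the set of complex positive semidefinite $k\times k$ matrices with unit diagonal has rank at most $\sqrt k$ (see \cite{LT94}). So the Gram matrix of $\Psi$ is a convex combination of rank-one matrices with unit diagonal. Each of these is the Gram matrix of a tuple of $1\times1$ unitaries, which gives a commutative model.

\medskip\noindent\textbf{A line and at most one more point.} Let $L$ be the two-dimensional subspace corresponding to the line. Let $U_1=I$, $U_2$, $U_3$ be the images of three of its points. After adjusting phases, $a_1I+a_2U_2+a_3U_3=0$ with all $a_j>0$. Then
\[
a_3^2I=(a_1^2+a_2^2)I+a_1a_2(U_2+U_2^*).
\]
So $U_2$ has at most two eigenvalues, and $T(L)$ is spanned by $P$ and $I-P$ for a projection $P\neq0,I$. If $\Psi\subseteq L$, we have a commutative model.

Otherwise, let $W$ be the image of the remaining point, and put $p=\tau(P)$. The numbers $\tau(PW)/p$ and $\tau((I-P)W)/(1-p)$ lie in the unit disk. Write them as $(w_1+w_2)/2$ and $(w_3+w_4)/2$ with $|w_j|=1$. Give the commutative algebra $\C^4$ the weights $p/2$, $p/2$, $(1-p)/2$, $(1-p)/2$. Replace $P$ by $(1,1,0,0)$ and $W$ by $(w_1,w_2,w_3,w_4)$. This preserves all inner products and the unitarity of every $T\psi$.

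\medskip\noindent\textbf{Four points in general position.} After adjusting phases, their images $U_1=I$, $U_2$, $U_3$, $U_4$ satisfy $\sum_ja_jU_j=0$ with all $a_j>0$. Put
\[
N=a_1I+a_2U_2=-(a_3U_3+a_4U_4).
\]
The first expression shows that $N$ is normal. The second gives $NN^*=U_3(N^*N)U_3^*$. So $U_3$ commutes with $N^*N$, and hence with $U_2+U_2^*$. In the same way, $U_2$ commutes with $U_3+U_3^*$.

The image of $T$ is spanned by $I$, $U_2$ and $U_3$, so we may assume that $U_2$ and $U_3$ generate $\cA$. Then $U_2+U_2^*$ and $U_3+U_3^*$ are central. In each block, $U_2$ and $U_3$ therefore have at most two eigenvalues each. Thus each block is generated by $I$ and two projections, and has size at most two \cite{Hal69}.

\medskip
In all cases, after embedding $\C$ in $\M_2(\C)$, the inner product on $\langle\Psi\rangle$ is a convex combination of forms $\frac12\Tr((T_b\phi)^*T_b\phi')$, where each $T_b$ sends $\Psi$ to unitaries. In a basis chosen from $\Psi$, these forms have unit diagonal. They lie in a real affine space of dimension at most six, so seven of them suffice by Carath\'eodory's theorem.
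\end{proof}

\subsection{Dimension four}

\paragraph{Theorem~\ref{thm:four}, restated.}
\textit{For $c\in[0,1]$, the set $\Psi_c$ is maskable if and only if $c\in\{0,1,\frac12,\frac13,\dots\}$. Masking $\Psi_{1/m}$ requires local dimension at least $m/2$.}

\begin{proof}
The set $\Psi_c$ is associated with the test family $e,r_1,\dots,r_4$, in which $\sum_jr_j=4ce$. By Lemmas~\ref{lem:model} and~\ref{lem:states}, a masker of local dimension $D$ gives reflections $R_1,\dots,R_4$ of size $D'\leq D$ with $\sum_jR_j=4cI$. The projections $(I-R_j)/2$ sum to $(2-2c)I$, so $c$ has the stated form by Theorem~\ref{thm:krs}(1). If $c=1/m$, taking traces shows that $m$ divides $2D'$.

Conversely, for these values of $c$, Theorem~\ref{thm:krs}(1) provides reflections with $\sum_jR_j=4cI$. Take the direct sum over all $24$ orderings of them, with the normalized trace $\tau$. By symmetry, $\tau(R_j)=c$, and $\tau(R_jR_l)$ has a common value $\gamma$ for $j\neq l$. Multiplying the relation by $R_1$ gives $1+3\gamma=4c^2$. On the other side, $\langle e,r_j\rangle=c$ and $\langle r_j,r_l\rangle=c^2-(1-c^2)/3=\gamma$. So $e\mapsto I$, $r_j\mapsto R_j$ is an isometric realization.
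\end{proof}

\section{Matrix equations and maskable sets}

In this section we turn Jordan systems into sets of states, passing through the following intermediate object.

\begin{definition}
A \emph{quadratic system} of size $(g,r)$ is a list of $r$ equations
\begin{equation}\label{eq:quad}
\sum_{a,b=1}^gc_{ab}J_aJ_b=0\qquad(c_{ab}\in\Q)
\end{equation}
in unknown reflections $J_1,\dots,J_g$. A solution is \emph{orthonormal} if $I,J_1,\dots,J_g$ are orthonormal for some tracial state.
\end{definition}

\subsection{From Jordan systems to quadratic systems}

\begin{proposition}\label{prop:jordan}
From a Jordan system one can compute a quadratic system, whose size does not depend on the values of the coefficients, with the following properties.
\begin{enumerate}
\item[(1)] A solution of the quadratic system in $\cA$ gives a solution of the Jordan system in $\cA$.
\item[(2)] A finite-dimensional solution of the Jordan system gives one of the quadratic system.
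\end{enumerate}
\end{proposition}

\begin{proof}
Replace each product using $x\circ y=\big(\frac{x+y}2\big)^2-\big(\frac{x-y}2\big)^2$. Introduce a new unknown for each subexpression, divided by a positive rational upper bound on its norm. For a square, use the square of the bound for its argument. This gives an equivalent system in which every equation has the form $c_0I+\sum_ac_ax_a=0$ or $x_b=x_a^2$.

Take unknown reflections $S$, $J_a$ and $J_a'$, and abbreviate $y_a=(J_a+J_a')/2$. Impose $Sy_a=y_aS$ for all $a$, and replace the two kinds of equations by
\[
c_0S^2+\sum_ac_aSy_a=0\qquad\text{and}\qquad Sy_b=y_a^2.
\]
These all have the form \eqref{eq:quad}. Given a solution, the elements $x_a=Sy_a$ are Hermitian, have norm at most $1$, and satisfy $x_a^2=y_a^2$. This proves (1). For (2), put $x_a'=(I-x_a^2)^{1/2}$ and take
\[
S=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad
J_a=\begin{bmatrix}x_a&x_a'\\x_a'&-x_a\end{bmatrix},\qquad
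J_a'=\begin{bmatrix}x_a&-x_a'\\-x_a'&-x_a\end{bmatrix}.\qedhere
\]
\end{proof}

\subsection{From quadratic systems to test families}

A linear condition can force one reflection to be the product of two others.

\begin{lemma}\label{lem:product}
Let $A,B,C$ be reflections. Then $(I+A+B-C)/2$ is a reflection if and only if $AB=BA=C$.
\end{lemma}

\begin{proof}
The ``if'' direction is checked on the joint eigenspaces of $A$ and $B$. For the converse, represent the algebra faithfully on a Hilbert space. Write the four reflections, in order, as $I-2P$, $I-2Q$, $I-2R$ and $I-2F$. Then $P+Q=R+2F$. A unit vector $\xi$ in the range of $F$ satisfies $\langle\xi,(P+Q)\xi\rangle\geq2$, so it is fixed by $P$ and $Q$. Thus $P-F$ and $Q-F$ are projections. Their sum $R$ is a projection, so they are orthogonal. Hence $PQ=QP=F$ and $R=P+Q-2PQ$, which says that $C=AB$.
\end{proof}

\begin{proposition}\label{prop:tests}
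From a quadratic system one can compute the rational Gram matrix of a test family $\psi_0,\dots,\psi_h$, where $h$ depends only on the size of the system, with the following properties.
\begin{enumerate}
\item[(1)] A realization in $\cA$ gives a solution in $\cA$.
\item[(2)] A finite-dimensional solution gives a finite-dimensional realization. If the solution is orthonormal, the realization is isometric.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the system have size $(g,r)$, and let $m=2^q$ be the least power of two with $m\geq g^2+10$. Let $\Sym_m$ be the space of real symmetric $m\times m$ matrices, with inner product $\Tr(CC')/m$. Let $e_0,\dots,e_g$ be the standard basis of $\R^{g+1}$. We work in the orthogonal direct sum
\[
(\Sym_m\otimes\R^{g+1})\oplus\R\ell_1\oplus\dots\oplus\R\ell_r,
\qquad\text{where }\|\ell_\rho\|^2=1-4/m.
\]
For reflections $J_1,\dots,J_g$, put $J_0=I$. Write $w\mapsto w(J)$ for the linear map on $\Sym_m\otimes\R^{g+1}$ that sends $C\otimes e_a$ to $C\otimes J_a$. It preserves inner products when $J_0,\dots,J_g$ are orthonormal.

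\medskip\noindent\textbf{The tests.} Let $X_j$ and $Z_j$ be the usual real Pauli matrices on the $j$th of $q$ qubits. Let $\cP$ be the set of symmetric matrices in the group they generate. Its elements are reflections, it is closed under negation, and it spans $\Sym_m$. We take $\psi_0=I\otimes e_0$ and include the following vectors:
\begin{enumerate}
\item[(a)] $P\otimes e_a$, for $P\in\cP$ and $0\leq a\leq g$;
\item[(b)] $\frac15(3P+4Q)\otimes e_0$, for anticommuting $P,Q\in\cP$;
\item[(c)] $\frac12(I\otimes e_0+P\otimes e_0+Q\otimes e_a-PQ\otimes e_a)$, for commuting $P,Q\in\cP$ and $0\leq a\leq g$.
\end{enumerate}
For each such vector $w$ and any reflections $J_a$, the element $w(J)$ is a reflection. Taking $J_1,\dots,J_g$ to be independent uniform signs shows that $w$ is a unit vector.

Now consider the $\rho$th equation \eqref{eq:quad}. Among the coordinates $3,\dots,m$, label $g^2$ by the pairs $(a,b)$ and reserve eight others. Choose a rational $\kappa>0$ with $\kappa^2g^2<1$ and $\kappa^2\sum c_{ab}^2<1$. Define $u,v\in\Q^m$ by $u_{(a,b)}=\kappa$ and $v_{(a,b)}=\kappa c_{ab}$. Every positive rational is a sum of four rational squares. So we can make $u$ a unit vector using four of the reserved coordinates, and $v$ a unit vector using the other four. All remaining entries are zero.

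Put $\alpha(j)=a$ and $\beta(j)=b$ if the coordinate $j$ has label $(a,b)$, and $\alpha(j)=\beta(j)=0$ otherwise. Define
\[
K_\rho=\sum_{j=3}^m\Big(u_j(\E_{1,j}+\E_{j,1})\otimes e_{\alpha(j)}+v_j(\E_{2,j}+\E_{j,2})\otimes e_{\beta(j)}\Big).
\]
Then $\|K_\rho\|^2=4/m$. The last tests are the unit vectors
\begin{enumerate}
\item[(d)] $K_\rho+\ell_\rho$ and $K_\rho-\ell_\rho$, for $1\leq\rho\leq r$.
\end{enumerate}
The tests span the whole space, and their Gram matrix is rational.

Let $R_\rho$ be the left side of the $\rho$th equation. Separating the first two coordinates from the others, we have
\begin{equation}\label{eq:K}
K_\rho(J)=\begin{bmatrix}0&G^*\\G&0\end{bmatrix},
\qquad
G^*G=\begin{bmatrix}I&\kappa^2R_\rho\\\kappa^2R_\rho^*&I\end{bmatrix},
\end{equation}
where the two columns of $G$ are $(u_jJ_{\alpha(j)})_j$ and $(v_jJ_{\beta(j)})_j$.

\medskip\noindent\textbf{Proof of (1).} Let $T$ be a realization, and put $\pi(P)=T(P\otimes e_0)$. By (a) and (b), $\pi$ sends anticommuting elements of $\cP$ to anticommuting reflections. By (c) and Lemma~\ref{lem:product},
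\begin{equation}\label{eq:mult}
T(PQ\otimes e_a)=\pi(P)\,T(Q\otimes e_a)=T(Q\otimes e_a)\,\pi(P)
\qquad\text{for commuting }P,Q\in\cP.
\end{equation}
In particular, the $\pi(X_j)$ and $\pi(Z_j)$ satisfy the Pauli relations. So there is a unital $*$-embedding $\iota:\M_m(\C)\to\cA$ that agrees with $\pi$ on all $X_j$ and $Z_j$.

An element of $\cP$ has the factor $X_jZ_j$ on an even number of qubits. Pair these qubits up. The element is then, up to sign, a product of factors $X_j$, $Z_j$ and $(X_jX_l)(Z_jZ_l)$ supported on disjoint sets of qubits. Every multiplication here is of two commuting elements of $\cP$. So \eqref{eq:mult} with $a=0$ gives $\pi=\iota$ on $\cP$.

Put $J_a=T(I\otimes e_a)$. By \eqref{eq:mult} with $Q=I$, these reflections commute with the image of $\iota$, and $T(C\otimes e_a)=\iota(C)J_a$ for all $C\in\Sym_m$. The C*-algebra generated by the image of $\iota$ and the $J_a$ is therefore $\M_m(\C)\otimes C^*(J_1,\dots,J_g)$, and under this identification $TK_\rho=K_\rho(J)$.

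By (d), $TK_\rho$ is the average of two reflections, so its norm is at most $1$. Hence $G^*G\leq I$ in \eqref{eq:K}. The positive element $I-G^*G$ has zero diagonal, so it vanishes. Thus $R_\rho=0$ for every $\rho$.

\medskip\noindent\textbf{Proof of (2).} Let $J_1,\dots,J_g$ be a solution in a finite-dimensional algebra $\cA$. Then $G^*G=I$ in \eqref{eq:K}, so $K_\rho(J)^3=K_\rho(J)$. Work in the algebra of functions from $\{\pm1\}^r$ to $\M_m(\C)\otimes\cA$, and let $\epsilon_1,\dots,\epsilon_r$ be the coordinate functions. Define
\[
Tw=w(J)\quad\text{for }w\in\Sym_m\otimes\R^{g+1},
\qquad
T\ell_\rho=\epsilon_\rho\big(I-K_\rho(J)^2\big).
\]
The tests (a)--(c) are sent to reflections. So are the tests (d), because $I-K_\rho(J)^2$ is the projection onto the kernel of $K_\rho(J)$.

Suppose that the solution is orthonormal, and use the product trace with uniform signs. Then $T$ preserves inner products on $\Sym_m\otimes\R^{g+1}$. The sign $\epsilon_\rho$ makes $T\ell_\rho$ orthogonal to the images of all other summands. Finally, $\|T\ell_\rho\|^2=1-\|K_\rho\|^2=\|\ell_\rho\|^2$.
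\end{proof}

\subsection{Hiding the solution}

Proposition~\ref{prop:tests} gives an isometric realization only from an orthonormal solution. The next step produces a system that has such a solution whenever it has any finite-dimensional one.

\begin{proposition}\label{prop:hide}
From the rational Gram matrix of a test family $\psi_0,\dots,\psi_h$ one can compute a quadratic system, whose size depends only on $h$, with the following properties.
\begin{enumerate}
\item[(1)] A solution in $\cA$ gives a realization in $\cA$.
\item[(2)] Any finite-dimensional realization gives a finite-dimensional orthonormal solution.
\end{enumerate}
\end{proposition}

\begin{proof}
The kernel of the Gram matrix is the space of linear dependencies among the $\psi_j$. Compute a list of $h+1$ rational vectors spanning it, padding with zero vectors. Take unknown reflections $A_j,B_j$ for $0\leq j\leq h$, and impose the following equations:
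\begin{itemize}
\item $A_jB_j=B_jA_j$ for every $j$;
\item $A_0$ and $B_0$ commute with every unknown;
\item $\sum_jc_jA_jB_j=0$ for every vector $c$ in the list.
\end{itemize}

Given a solution, the elements $R_j=A_0B_0A_jB_j$ are reflections, and $R_0=I$. They satisfy every linear dependency of the $\psi_j$. So $\psi_j\mapsto R_j$ extends to a realization, proving (1).

Given a realization $T$ in a finite-dimensional algebra $\cA$, work in the algebra of $\cA$-valued functions of signs $\epsilon,\epsilon_0,\dots,\epsilon_h$. Put
\[
A_j=\epsilon_jI,\qquad B_j=\epsilon\,\epsilon_j\,T\psi_j.
\]
This is a solution, since $A_jB_j=\epsilon\,T\psi_j$ and $B_0=\epsilon\epsilon_0I$. Average any tracial state of $\cA$ over uniform signs. The elements $I$, $A_j$ and $B_j$ carry pairwise distinct monomials in the signs, so they are orthonormal.
\end{proof}

\begin{theorem}\label{thm:universal}
From a Jordan system one can compute a list $\Psi$ of $k$ states in $\Q(i)^d$, where $k$ and $d$ do not depend on the values of the coefficients, with the following properties.
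\begin{enumerate}
\item[(1)] If $\Psi$ has a model in $\cA$, then the system has a solution in $\cA$.
\item[(2)] If the system has a finite-dimensional solution, then $\Psi$ is maskable.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:jordan}, \ref{prop:tests} and~\ref{prop:hide} in turn, and then Proposition~\ref{prop:tests} once more. The result is the rational Gram matrix $\Gamma$ of a test family $\psi_0,\dots,\psi_h$. Gaussian elimination writes $\Gamma=L\Delta L^t$ with $L$ rational and $\Delta$ rational, diagonal and non-negative. Writing each diagonal entry of $\Delta$ as a sum of four rational squares gives vectors in $\Q^{4(h+1)}$ with Gram matrix $\Gamma$. Let $\Psi$ be the associated set \eqref{eq:states}.

A model of $\Psi$ gives a realization by Lemma~\ref{lem:states}. Part (1) of the propositions, applied in reverse order, then gives a solution in the same algebra. In the other direction, part (2) of the propositions turns a finite-dimensional solution into a finite-dimensional isometric realization. Lemmas~\ref{lem:states} and~\ref{lem:model} turn this into a masker.
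\end{proof}

\section{Undecidability}

\subsection{Exact masking and Diophantine equations}

\paragraph{Theorem~\ref{thm:main}, restated.}
\textit{For some $d_0$ and $k_0$, maskability of $k_0$ states in $\Q(i)^{d_0}$ is complete for the recursively enumerable sets.}

\begin{proof}
The maskable inputs are recursively enumerable, since each local dimension can be tested using Tarski's theorem.

Let $H$ be a many-one complete recursively enumerable set of positive integers. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, there is an integer polynomial $f$ such that $\nu\in H$ if and only if $f(\nu,n_1,\dots,n_s)=0$ for some positive integers $n_1,\dots,n_s$. Define the polynomial
\[
F(z_0,\dots,z_s)=(z_0\cdots z_s)^{\deg f}f(1/z_0,\dots,1/z_s).
\]
Consider the following system. Its unknowns are $z_0$ and, for $1\leq j\leq s$, the elements $z_j,t_j,u_j$, $P_{j1},\dots,P_{j4}$ and $Q_{j1},\dots,Q_{j5}$. We require that all $z_j$, $t_j$ and $u_j$ commute with every unknown, that all $P_{jl}$ and $Q_{jl}$ are idempotent, and that
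\begin{gather*}
z_0=\nu^{-1}I,\qquad F(z_0,\dots,z_s)=0,\\
\sum_{l=1}^4P_{jl}=2I-2z_j,\qquad
\sum_{l=1}^5Q_{jl}=2I+t_j,\qquad
z_j=\big(t_j^2-\tfrac12I\big)^2+u_j^2\qquad(1\leq j\leq s).
\end{gather*}

For matrices this can be written as a Jordan system. Indeed,
\[
[z,[z,x]]=4\,(z\circ z)\circ x-4\,z\circ(z\circ x).
\]
For a Hermitian matrix $z$, the map $[z,\cdot]$ is diagonalizable, so this expression vanishes exactly when $[z,x]=0$. All other products involve commuting elements and can be written with $\circ$. The number $\nu$ enters only as a coefficient. By Theorem~\ref{thm:universal} and Lemma~\ref{lem:model}, it remains to show that the system has a finite-dimensional solution if and only if $\nu\in H$.

Given a solution, restrict it to a minimal non-zero invariant subspace. By Schur's lemma, all $z_j$, $t_j$ and $u_j$ become real scalars. Taking the trace of the sum of the $Q_{jl}$ shows that $t_j$ is rational. Hence $t_j^2\neq1/2$, and so $z_j>0$. Theorem~\ref{thm:krs}(1) now gives $z_j=1/n_j$ for a positive integer $n_j$. The equation $F=0$ says that $f(\nu,n_1,\dots,n_s)=0$, so $\nu\in H$.

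Conversely, suppose that $f(\nu,n_1,\dots,n_s)=0$, and put $z_j=1/n_j$. Choose a rational $t_j\in(0,1)$ with $(t_j^2-1/2)^2\leq z_j$, and choose $u_j\in[0,1]$ to satisfy the last equation. Theorem~\ref{thm:krs} provides each required family of four or five projections. Placing these families on separate tensor factors gives a finite-dimensional solution.
\end{proof}

\subsection{Approximate masking and nonlocal games}\label{subsec:approx}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the unnormalized trace and Hilbert--Schmidt norms. For a positive semidefinite matrix $\xi$, let $p_a(\xi)$ be the spectral projection of $\xi^2$ for the interval $(a,\infty)$. The inequalities of Powers--St{\o}rmer \cite{PS70} and Connes \cite[Section 1.2]{Con76} state that, for positive semidefinite $\xi$ and $\eta$,
\begin{equation}\label{eq:connes}
\|\xi-\eta\|_2^2\leq\|\xi^2-\eta^2\|_1,\qquad
\int_0^\infty\|p_a(\xi)-p_a(\eta)\|_2^2\,da\leq\|\xi-\eta\|_2\,\|\xi+\eta\|_2.
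\end{equation}
The next lemma is the usual rounding argument based on them.

\begin{lemma}\label{lem:round}
An approximately maskable set $\{\psi_1,\dots,\psi_k\}$ has a model in a tracial ultraproduct of finite-dimensional C*-algebras.
\end{lemma}

\begin{proof}
Take an isometry $V$ with error $\varepsilon\leq1$, and view $V\psi_j$ as a square matrix $M_j$. Multiplying on the left by a unitary, assume that $M_1=\xi\geq0$. Write $M_j=W_j|M_j|$ with $W_j$ unitary. By the first inequality in \eqref{eq:connes}, both $|M_j|$ and $W_j|M_j|W_j^*$ are within $\sqrt\varepsilon$ of $\xi$. Hence
\[
\|M_j-W_j\xi\|_2\leq\sqrt\varepsilon,\qquad\|W_j\xi W_j^*-\xi\|_2\leq2\sqrt\varepsilon.
\]
Put $p_a=p_a(\xi)$. The second inequality gives $\int_0^\infty\|[W_j,p_a]\|_2^2\,da\leq4\sqrt\varepsilon$.

On the range of $p_a$, write $C=p_aW_jp_a$ as $U_{j,a}|C|$ with $U_{j,a}$ unitary. Since $0\leq|C|\leq p_a$,
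\[
\|U_{j,a}-C\|_2^2=\Tr(p_a-|C|)^2\leq\Tr(p_a-|C|^2)=\|(I-p_a)W_jp_a\|_2^2.
\]
It follows that $\int_0^\infty\|U_{j,a}-W_jp_a\|_2^2\,da\leq8\sqrt\varepsilon$. Using $\int_0^\infty p_a\,da=\xi^2$, we obtain
\[
\int_0^\infty\Tr(U_{j,a}^*U_{l,a})\,da=\Tr(W_j^*W_l\xi^2)+O(\varepsilon^{1/4})=\langle\psi_j,\psi_l\rangle+O(\varepsilon^{1/4}).
\]
The projection $p_a$ takes finitely many values, and we may let $U_{j,a}$ depend only on that value. So the left side is the Gram matrix of unitaries in a finite-dimensional algebra with a tracial state. Let $\varepsilon\to0$ along a sequence and take the tracial ultraproduct. Its trace is faithful, and it contains unitaries with the same Gram matrix as the $\psi_j$. These define a model.
\end{proof}

\paragraph{Theorem~\ref{thm:approx}, restated.}
\textit{No algorithm separates maskable finite sets of states over $\Q(i)$ from sets that are not approximately maskable.}

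\begin{proof}
By \cite{JNVWY20}, from a Turing machine one can compute a synchronous game with the following property. If the machine halts, there are finite-dimensional projective measurements $(P^x_a)_a$, one for each question $x$, with $P^x_aP^y_b=0$ whenever the questions $(x,y)$ can be asked and the answers $(a,b)$ lose. If it does not halt, the quantum value of the game is at most $1/2$. In the second case no such measurements exist in a tracial ultraproduct of finite-dimensional algebras, since they would give quantum value $1$ \cite{KPS18}.

These conditions form a Jordan system: two projections are orthogonal exactly when their sum is idempotent. Apply Theorem~\ref{thm:universal}. If the machine halts, the resulting set is maskable. If not, it is not approximately maskable, by Lemma~\ref{lem:round} and Theorem~\ref{thm:universal}(1).
\end{proof}

\section{Tensor powers and the cost per state}\label{sec:powers}

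\paragraph{Theorem~\ref{thm:powers}, restated.}
\textit{If $\Psi\subseteq\C^d$ is maskable, then $\Psi^{\otimes n}$ has a masker of local dimension at most $D(d^{2n}+1)$, with $D$ independent of $n$.}

\begin{proof}
Take a finite-dimensional model of $\Psi$, and let $D$ be a common multiple of its block sizes. Embed each block unitally in $\M_D(\C)$, and choose a block at random according to its weight. This gives a random linear map $T:\langle\Psi\rangle\to\M_D(\C)$ that sends $\Psi$ to unitaries and satisfies
\[
\mathbb{E}\,\tfrac1D\Tr\big((T\phi)^*T\phi'\big)=\langle\phi,\phi'\rangle.
\]
Let $T_1,\dots,T_n$ be copies of $T$ and let $W_1,\dots,W_n$ be Haar-random $D\times D$ unitaries, all independent. Define a linear map on $\langle\Psi\rangle^{\otimes n}$ by
\[
S(\phi_1\otimes\dots\otimes\phi_n)=(T_1\phi_1)W_1(T_2\phi_2)W_2\cdots(T_n\phi_n)W_n\in\M_D(\C).
\]
It sends $\Psi^{\otimes n}$ to unitaries. For product vectors $\phi$ and $\phi'$, the middle of $(S\phi)^*S\phi'$ is
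\[
W_1^*(T_1\phi_1)^*(T_1\phi_1')W_1,
\]
which has expectation $\langle\phi_1,\phi_1'\rangle I$. Averaging successively from the middle outwards gives $\mathbb{E}\,(S\phi)^*S\phi'=\langle\phi,\phi'\rangle I$. By sesquilinearity, this holds for all $\phi$ and $\phi'$.

So the inner product on $\langle\Psi\rangle^{\otimes n}$ lies in the convex hull of the Hermitian forms $\frac1D\Tr((S\phi)^*S\phi')$. These lie in a real vector space of dimension at most $d^{2n}$. By Carath\'eodory's theorem, $d^{2n}+1$ choices of $S$ suffice. Their direct sum is a model of $\Psi^{\otimes n}$, and Lemma~\ref{lem:model} gives the masker.
\end{proof}

\end{document}
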